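\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\HH}{\operatorname{H}}
\newcommand{\EH}{\operatorname{EH}}
\newcommand{\rH}{\overline{\operatorname{H}}}
\newcommand{\rEH}{\overline{\operatorname{EH}}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\PMod}{\operatorname{PMod}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Braided Thompson groups with large bounded cohomology}
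\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the bounded cohomology of the Brin--Dehornoy braided Thompson group $bV$ has the dimension of the continuum in every degree $n\ge 2$, and that the same holds for its relatives $rV$, $bF$ and $bP$. Infinite-dimensionality in degree $2$ is due to Fournier-Facio, Lodha and Zaremsky. Our second main result gives at least continuum-dimensional bounded cohomology, in every degree $n\ge 2$, for the mapping class group of any infinite-type surface with a nondisplaceable subsurface of finite type, such as the plane minus a Cantor set. It also applies to asymptotically rigid mapping class groups of positive finite genus, and it shows that the Loch Ness monster is the only infinite-type surface whose compactly supported mapping class group is boundedly acyclic.
\end{abstract}

\section{Introduction}

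Replacing permutations by braids in the definition of Thompson's group $V$ produces the braided Thompson group $bV$ of Brin \cite{brin} and Dehornoy \cite{dehornoy}. It belongs to a sequence of groups
\[
bP<bF<bV<rV,
\]
where $bP$ is the kernel of $bV\to V$, the group $bF$ is built from pure braids, and $rV$ is built from ribbon braids. All four act by mapping classes on $\R^2\setminus K$, for $K$ a Cantor set. They are thus countable relatives of \emph{big} mapping class groups, that is, of the groups $MCG(S)$ where the surface $S$ has infinite type.

This paper is about the bounded cohomology $\HH^n_b(\Gamma)$ of these groups, with trivial real coefficients. We write $\EH^n_b(\Gamma)$ for the subspace of classes that vanish in ordinary cohomology, and $\rEH^n_b(\Gamma)$ for its quotient by the classes of seminorm zero. In degree $2$ both are the space of homogeneous quasimorphisms modulo homomorphisms. A group is \emph{boundedly acyclic} if its bounded cohomology vanishes in all positive degrees. At the other extreme, it has \emph{large bounded cohomology} if $\dim\HH^n_b(\Gamma)\ge 2^{\aleph_0}$ for all $n\ge2$ \cite{FFLM}.

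Fournier-Facio, Lodha and Zaremsky \cite{FFLZ} proved that each of the four groups above has an infinite-dimensional space of quasimorphisms. They also proved that $\HH^2_b$ vanishes for Brin's subgroup $\widehat{bV}<bV$, in which the rightmost strand is unbraided. Their vanishing theorem has since been extended to all degrees: $\widehat{bV}$ is boundedly acyclic, by work of Campagnolo, Fournier-Facio, Lodha and Moraschini \cite{CFFLM}. On the other hand, we know of no earlier result on $\HH^n_b(bV)$ for $n\ge3$. Our first main result extends the non-vanishing theorem to all degrees.

\begin{theorem}\label{thm:main1}
Let $\Gamma$ be any group with $bP\le\Gamma\le rV$, for instance $bV$, $rV$, $bF$ or $bP$. Then for every $n\ge2$,
\[
\dim\HH^n_b(\Gamma)=\dim\rEH^n_b(\Gamma)=2^{\aleph_0}.
\]
\end{theorem}

Every group has $\HH^0_b=\R$ and $\HH^1_b=0$, so this determines the bounded cohomology of these groups as a graded vector space.

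The proof is not specific to the plane. Given $\Gamma\le MCG(S)$, call a subsurface $Y\subset S$ \emph{$\Gamma$-nondisplaceable} if no $\Gamma$-translate of $Y$ can be isotoped off $Y$; see Mann and Rafi \cite{MR}. All our surfaces $S$ are connected, orientable and without boundary.

\begin{theorem}\label{thm:main2}
Let $S$ be a surface of infinite type, and let $\Gamma\le MCG(S)$ contain all Dehn twists. If $S$ has a connected $\Gamma$-nondisplaceable subsurface of finite type, then $\dim\rEH^n_b(\Gamma)\ge2^{\aleph_0}$ for every $n\ge2$.
\end{theorem}

In degree $2$, infinite-dimensionality was proved by Bavard for $MCG(\R^2\setminus K)$ \cite{bavard} and by Horbez, Qing and Rafi in general \cite{HQR}. For $MCG(\R^2\setminus K)$, the homology computation of Palmer and Wu \cite{PW} also provides one non-zero bounded class in each even degree, namely a power of the Euler class. Our classes are different, since they vanish in ordinary cohomology.

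It is suggested in \cite{FFLZ} that one should look for analogues of their results in positive genus. Let $\Sigma_g$ be the closed surface of genus $g$, and let $\mathcal{B}_g\le MCG(\Sigma_g\setminus K)$ be the asymptotically rigid mapping class group of Aramayona and Funar \cite{AF}.

\begin{corollary}\label{cor:examples}
The group $MCG(\R^2\setminus K)$ has large bounded cohomology. So do $MCG(\Sigma_g\setminus K)$ and $\mathcal{B}_g$, for every $1\le g<\infty$.
\end{corollary}

For the group $MCG_c(S)$ of compactly supported mapping classes we obtain a complete dichotomy. Recall that the \emph{Loch Ness monster} is the surface of infinite genus with one end.

\begin{corollary}\label{cor:dichotomy}
Let $S$ be a surface of infinite type. If $S$ is the Loch Ness monster then $MCG_c(S)$ is boundedly acyclic. In every other case $MCG_c(S)$ has large bounded cohomology.
\end{corollary}

The first half is the theorem of \cite{CFFLM} on the stable mapping class group. It shows that nondisplaceability cannot be dropped from Theorem~\ref{thm:main2}. The example of $\widehat{bV}$ shows that some hypothesis on the size of $\Gamma$ is needed too. In degree $2$ it suffices to have two independent pseudo-Anosov elements on the nondisplaceable subsurface \cite{HQR}. We do not reach that generality: it includes free groups, for which the problem is open in degrees $n\ge4$.

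For mapping class groups of finite type, infinite-dimensionality is known in degree $2$ by Bestvina and Fujiwara \cite{BF}, and in degree $3$ by Frigerio, Pozzetti and Sisto \cite{FPS}. Our argument gives a range of degrees that grows linearly with the complexity.

\begin{corollary}\label{cor:finite}
Let $n\ge2$ and $g\ge2n+2$. If $\Gamma$ is $MCG(\Sigma_g)$ or the braid group $B_g$, then $\dim\rEH^n_b(\Gamma)=2^{\aleph_0}$.
\end{corollary}

In the sphere minus a Cantor set every finite-type subsurface is displaceable, and our methods leave the following open.

\begin{question}
Is $\mathcal{B}_0$ boundedly acyclic?
\end{question}

To prove the main theorems, we detect classes on a direct product of free groups, where cross products of classes of degrees $2$ and $3$ do not vanish. This source of high-degree classes appears in work of L\"oh \cite{loh}, and was recently used by Brandenbursky \cite{brandenbursky} to obtain results in all degrees for measure-preserving transformation groups. For $bP$ alone little more is needed, since $bP$ retracts onto such products by forgetting strands. But $bV$ is perfect \cite{zaremsky}, so it has no non-trivial map to a free group, and the problem is to extend the cross products to the whole group.

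Our starting point is the method of Frigerio, Pozzetti and Sisto \cite{FPS}, which builds on that of Hull and Osin \cite{HO}: make a cocycle vanish on small simplices, and then sum over projections to cosets. Their theorem concerns hyperbolically embedded subgroups, and so does not apply to our free subgroups, which have large centralisers. We use instead the projection axioms of Bestvina, Bromberg and Fujiwara \cite{BBF}, in the strong form of \cite{BBFS}.

Two further observations give all degrees. First, each term of the sum can be multiplied by an \emph{arbitrary} bounded class of the corresponding stabiliser (Proposition~\ref{prop:extension}). Second, once a subsurface and its boundary curves are preserved, any adjacent subsurface becomes nondisplaceable (Lemma~\ref{lem:adjacent}). The construction can therefore be repeated along a chain of adjacent subsurfaces, gaining one factor at each step. This works even in $\R^2\setminus K$, where only the outermost subsurface of the chain is nondisplaceable for the whole group.

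\section{Braided Thompson groups and chains of subsurfaces}\label{sec:chains}

In this section we isolate the configuration of subsurfaces that will produce bounded classes, and find it for the groups in the main theorems. We refer to \cite{FM} for background on mapping class groups.

\subsection{Pieces and chains}

Subsurfaces are closed subsets with compact boundary. By a \emph{piece} of $S$ we mean a connected finite-type subsurface $Y$ with non-empty boundary such that:
\begin{itemize}
\item the boundary curves are pairwise non-isotopic, and none bounds a disc or a once-punctured disc in $S$;
\item $3g-3+b\ge3$, where $g$ is the genus of $Y$ and $b$ counts its punctures and boundary curves.
\end{itemize}
Let $\Mod(Y)$ be the mapping class group of the interior of $Y$. Let $\PMod(Y)$ be the finite-index subgroup that fixes each puncture and each boundary curve; it is generated by Dehn twists. The group $MCG(S)$ acts on isotopy classes of pieces, and restriction gives a homomorphism
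\[
p_Y\colon\operatorname{Stab}_{MCG(S)}(Y)\to\Mod(Y);
\]
see \cite[Section~2.1]{HQR}. A mapping class is \emph{supported on $Y$} if it has a representative that is the identity outside the interior of $Y$.

\begin{lemma}\label{lem:adjacent}
Let $Y$ and $Y'$ be pieces with disjoint interiors and a common boundary curve $\gamma$. Then $Y'$ is nondisplaceable for the group $p_Y^{-1}(\PMod(Y))$.
\end{lemma}

\begin{proof}
Orient $\gamma$ so that $Y'$ lies on its left. An element of the group has a representative $g$ that preserves $Y$ and $\gamma$, and hence the orientation of $\gamma$. So $gY'$ also lies on the left of its boundary curve $\gamma$.

Suppose that $gY'$ is isotopic to a piece $Y''$ disjoint from $Y'$, and let $\gamma''$ be the oriented boundary curve of $Y''$ corresponding to $\gamma$. The curves $\gamma$ and $\gamma''$ are disjoint and isotopic as oriented curves. They therefore cobound an annulus, which lies on the left of one of them. The interior of the corresponding piece is connected, meets the annulus and misses both curves, so it is contained in the annulus. This is impossible, since the fundamental group of a piece is non-abelian and injects into $\pi_1(S)$.
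\end{proof}

\begin{definition}[Chain]\label{def:chain}
Let $\iota\colon\Gamma\to MCG(S)$ be a homomorphism. A \emph{$\Gamma$-chain of length $m$} is a sequence of pieces $Y_1,\dots,Y_m$ with pairwise disjoint interiors such that:
\begin{enumerate}
\item[(C1)] $Y_1$ is $\iota(\Gamma)$-nondisplaceable;
\item[(C2)] $Y_i$ and $Y_{i+1}$ have a common boundary curve, for $1\le i<m$;
\item[(C3)] there are pairwise commuting subgroups $\Lambda_1,\dots,\Lambda_m\le\Gamma$ such that the elements of $\iota(\Lambda_i)$ are supported on $Y_i$ and $p_{Y_i}(\iota(\Lambda_i))\supseteq\PMod(Y_i)$.
\end{enumerate}
\end{definition}

If $\Gamma$ is a subgroup of $MCG(S)$ containing all Dehn twists, then (C3) is automatic: let $\Lambda_i$ be generated by the twists about curves in $Y_i$.

\begin{lemma}\label{lem:chain_big}
Under the hypotheses of Theorem~\ref{thm:main2}, there are $\Gamma$-chains of every length.
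\end{lemma}

\begin{proof}
Enlarge the given subsurface to a piece $Y_1$ all of whose complementary components have infinite type. It is still $\Gamma$-nondisplaceable. Let $U_1$ be the closure of one of these components. Given $U_i$, choose a piece $Y_{i+1}\subset U_i$ that contains a neighbourhood of $\partial U_i$ in $U_i$, and such that all components of $U_i\setminus Y_{i+1}$ have infinite type. To find it, take a large connected compact subsurface of $U_i$ and add its complementary components of finite type. Let $U_{i+1}$ be the closure of a component of $U_i\setminus Y_{i+1}$, and continue. The curves of $\partial U_i$ are common to $Y_i$ and $Y_{i+1}$, which gives (C2).
\end{proof}

\subsection{Chains for braided Thompson groups}

Elements of $bV$ are classes $[T_-,\beta,T_+]$, where $T_\pm$ are finite rooted binary trees with the same number $l$ of leaves and $\beta\in B_l$. Triples are identified under the move that doubles a strand and adds a caret at each of its ends. The product is determined by $[T,\beta,T'][T',\beta',T'']=[T,\beta\beta',T'']$. Requiring $\beta$ to lie in the pure braid group $PB_l$ defines $bF$, and requiring also $T_-=T_+$ defines $bP$. Allowing the strands to be ribbons with half-twists defines $rV$. All these groups are countable; see \cite[Section~2]{FFLZ} for details.

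We will use the homomorphism
\[
\iota\colon rV\to MCG(\R^2\setminus K)
\]
described in \cite[Section~4]{FFLZ}, which is injective on $bV$. We only need to recall what it does on $bP$. To each vertex $v$ of the infinite binary tree corresponds a closed disc $D_v\subset\R^2$. The discs of the two children of $v$ are disjoint and lie in the interior of $D_v$, and $K$ is the set of points lying in infinitely many discs. The element $[T,\beta,T]\in bP$ moves the discs at the leaves of $T$ along the pure braid $\beta$ without rotating them, so that each returns to itself by the identity.

\begin{lemma}\label{lem:chain_bV}
If $bP\le\Gamma\le rV$, then $\R^2\setminus K$ contains $\Gamma$-chains of every length.
\end{lemma}

\begin{proof}
Fix a tree $T_1$ with five leaves. Let $T_{i+1}$ be obtained from $T_i$ by attaching a copy of $T_1$ at the leftmost leaf $v_i$ of $T_i$. Let $Y_1$ be $\R^2$ minus the interiors of the discs at the leaves of $T_1$. Let $Y_{i+1}$ be $D_{v_i}$ minus the interiors of the discs at the first five leaves of $T_{i+1}$. The interiors of the $Y_i$ are pairwise disjoint six-times punctured spheres, each $Y_i$ is a piece, and $Y_i$ meets $Y_{i+1}$ along $\partial D_{v_i}$. This gives (C2).

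The end $\infty$ is the only isolated end of $\R^2\setminus K$. So every image of $Y_1$ under a homeomorphism contains a neighbourhood of $\infty$, which gives (C1).

Let $\Lambda_i\le bP$ consist of the elements $[T_i,\beta,T_i]$ where $\beta\in PB_5$ braids the first five strands only. The elements of $\iota(\Lambda_i)$ are supported on $Y_i$, and $p_{Y_i}\circ\iota$ restricts on $\Lambda_i$ to the standard surjection $PB_5\to\PMod(Y_i)$. The groups $\iota(\Lambda_i)$ commute because their supports have disjoint interiors. As $\iota$ is injective on $bP$, the groups $\Lambda_i$ commute too. This gives (C3).
\end{proof}

\section{Bounded cohomology in higher degrees}\label{sec:bc}

We use homogeneous cochains, and refer to \cite{frigerio} for the general theory. For functions $f\colon\Gamma^{k+1}\to\R$ and $f'\colon\Gamma^{l+1}\to\R$, set
\begin{align*}
\delta f(g_0,\dots,g_{k+1})&=\sum_{i=0}^{k+1}(-1)^if(g_0,\dots,\widehat{g_i},\dots,g_{k+1}),\\
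(f\cup f')(g_0,\dots,g_{k+l})&=f(g_0,\dots,g_k)\,f'(g_k,\dots,g_{k+l}).
\end{align*}
The group $\Gamma$ acts on such functions by diagonal left translation. The invariant functions form a complex that computes $\HH^\bullet(\Gamma)$, and the bounded invariant functions compute $\HH^\bullet_b(\Gamma)$. The supremum norm induces a seminorm on $\HH^k_b(\Gamma)$, and $\rH^k_b(\Gamma)$ is the quotient by the classes of seminorm zero. Antisymmetrisation commutes with $\delta$ and induces the identity on bounded cohomology, so every class has an alternating representative. The cross product $\alpha\times\beta$ on a direct product is the cup product of the pullbacks of $\alpha$ and $\beta$ from the factors.

\subsection{Free groups and their products}

All of our classes originate from the following theorem.

\begin{theorem}[Brooks \cite{brooks}, Soma \cite{soma}; see also \cite{FPS}]\label{thm:free}
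If $A$ is a free group of rank two, then $\rH^2_b(A)$ and $\rH^3_b(A)$ have dimension $2^{\aleph_0}$.
\end{theorem}

The next lemma is a known slant product argument; compare \cite[Section~3]{loh} and \cite[Section~2]{brandenbursky}.

\begin{lemma}\label{lem:slant}
Let $A$ be free of rank two. There is $\beta\in\HH^2_b(A)$ with the following property. For every group $\Lambda$ and every $k\ge2$, there is a linear map $L\colon\HH^{k+2}_b(\Lambda\times A)\to\HH^k_b(\Lambda)$, bounded for the seminorms, such that $L(\alpha\times\beta)=\alpha$ for all $\alpha\in\HH^k_b(\Lambda)$.
\end{lemma}

\begin{proof}
Every non-zero bounded class of degree $2$ pairs non-trivially with some $\ell^1$-cycle; see \cite{MaMo} or \cite[Corollary~6.7]{frigerio}. So there are an alternating bounded $2$-cocycle $b$ on $A$ and an $\ell^1$-cycle $z$ with $b(z)=1$. Here $z$ is an absolutely summable combination of triples whose boundary vanishes modulo the action of $A$. Let $\beta=[b]$.

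For $x\in\Lambda^{k+1}$ and $y\in A^3$, let $x\times y$ be the shuffle product. This is a signed sum of tuples in $\Lambda\times A$, one for each monotone lattice path from $(0,0)$ to $(k,2)$, and it satisfies $\partial(x\times y)=\partial x\times y+(-1)^kx\times\partial y$. For a bounded invariant cochain $f$ on $\Lambda\times A$, put $(Lf)(x)=f(x\times z)$. Then $Lf$ is invariant, $L$ commutes with $\delta$, and $\|Lf\|_\infty\le\binom{k+2}{2}\|z\|_1\|f\|_\infty$.

Let $a$ be an alternating bounded $k$-cocycle on $\Lambda$. Then $a\times b$ vanishes on all terms of $x\times y$ except the one whose first $k$ steps are in the direction of $\Lambda$, and that term has sign $+1$. Hence $L(a\times b)=b(z)a=a$.
\end{proof}

As in \cite{FPS}, we need representatives that vanish on small tuples.

\begin{lemma}\label{lem:small}
Let $A$ be a free group with a left-invariant metric whose balls are finite. Let $k\ge2$, $\alpha\in\HH^k_b(A)$ and $t>0$. There is an invariant alternating function $\varphi\colon A^k\to\R$ such that $c=\delta\varphi$ is bounded and represents $\alpha$, and both $\varphi$ and $c$ vanish on all tuples of diameter at most $t$.
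\end{lemma}

\begin{proof}
Let $c_0$ be an alternating representative of $\alpha$. Since $\HH^k(A)=0$, we have $c_0=\delta\varphi_0$ for some invariant $\varphi_0$, which we may take to be alternating. Let $\varphi_1$ agree with $\varphi_0$ on tuples of diameter at most $t$ and vanish elsewhere. There are finitely many orbits of such tuples, so $\varphi_1$ is bounded. Now take $\varphi=\varphi_0-\varphi_1$.
\end{proof}

\subsection{Extending classes along a projection system}

\begin{definition}[Projection system \cite{BBF}]
A \emph{projection system} for a group $G$ consists of a $G$-set $\cP$ of metric spaces, isometries $g\colon Q\to gQ$ compatible with the group law, and non-empty subsets $\pi_Q(P)\subset Q$ for $P\ne Q$, with $\pi_{gQ}(gP)=g\pi_Q(P)$. Writing $d_Q(P,R)=\diam(\pi_Q(P)\cup\pi_Q(R))$, we require that for some $\theta>0$:
\begin{enumerate}
\item[(P0)] $\diam\pi_Q(P)\le\theta$ for all $P\ne Q$;
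\item[(P1)] $\min\{d_Q(P,R),d_P(Q,R)\}\le\theta$ for all distinct $P,Q,R$;
\item[(P2)] for all $P,R$, only finitely many $Q\ne P,R$ satisfy $d_Q(P,R)>\theta$.
\end{enumerate}
The system is \emph{strong} if moreover:
\begin{enumerate}
\item[(P1$'$)] for distinct $P,Q,R$, if $d_Q(P,R)>\theta$ then $\pi_R(P)=\pi_R(Q)$.
\end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Theorem~4.1 and Lemma~4.13]{BBFS}}]\label{thm:BBFS}
Every projection system for $G$ can be made into a strong projection system for $G$ by changing only the sets $\pi_Q(P)$ and the constant $\theta$.
\end{theorem}

The equality in (P1$'$) gives the following uniform bound.

\begin{lemma}\label{lem:count}
Let $\cP$ be a strong projection system, let $k\ge2$, and let $P_0,\dots,P_k\in\cP$. Call $Q\in\cP\setminus\{P_0,\dots,P_k\}$ \emph{active} if the sets $\pi_Q(P_0),\dots,\pi_Q(P_k)$ are pairwise distinct and their union has diameter greater than $4\theta$. Then at most $k+1$ spaces are active.
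\end{lemma}

\begin{proof}
Call an index $i$ an \emph{outlier} for $Q$ if $\bigcup_{j\ne i}\pi_Q(P_j)$ has diameter at most $2\theta$. An active space has at most one outlier. Indeed, since $k\ge2$, the unions corresponding to two outliers would intersect, and the full union would have diameter at most $4\theta$.

Let $Q\ne R$ be active. Some index $i$ satisfies $d_Q(P_i,R)>\theta$, as otherwise the union of the $\pi_Q(P_j)$ would have diameter at most $2\theta$. For any such index, (P1$'$) gives $\pi_R(P_i)=\pi_R(Q)$. Since $R$ is active, $i$ is unique. Thus $d_Q(P_j,R)\le\theta$ for all $j\ne i$, and $i$ is the outlier for $Q$.

Symmetrically, $R$ has an outlier $i'$, and $d_R(P_{i'},Q)>\theta$. But $d_R(P_i,Q)=\diam\pi_R(Q)\le\theta$, so $i\ne i'$. Hence, if there are at least two active spaces, then each has an outlier and no two have the same one.
\end{proof}

We can now prove the extension result on which the paper rests. Note that no assumption is made on the class $\beta$.

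\begin{proposition}\label{prop:extension}
Let $\cP=G\cdot Q_0$ be a projection system for $G$, and let $H$ be the stabiliser of $Q_0$. Suppose that $Q_0$ is a free group $A$ with a left-invariant metric whose balls are finite, and that $H$ acts on it by left translations through a homomorphism $p\colon H\to A$. Let $k\ge2$ and $l\ge0$. Then for all $\alpha\in\HH^k_b(A)$ and $\beta\in\HH^l_b(H)$, there is $\omega\in\EH^{k+l}_b(G)$ with
\[
\omega|_H=p^*\alpha\cup\beta.
\]
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:BBFS} we may assume that the system is strong. Apply Lemma~\ref{lem:small} to $\alpha$ with $t=4\theta$, obtaining $\varphi$ and $c$. These functions are $H$-invariant, so the action of $G$ transports them unambiguously to every $Q\in\cP$. We keep the same names for the transported functions.

Let $e\in Q_0$ be the identity of $A$. For $g\in G$ and $Q\in\cP$, define a probability measure $\mu_Q(g)$ on $Q$ as follows. If $Q=gQ_0$, it is the Dirac mass at $ge$. Otherwise it is the uniform measure on $\pi_Q(gQ_0)$, which is a finite set by (P0). Then $\mu_{hQ}(hg)=h_*\mu_Q(g)$ for all $h\in G$. Put
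\[
c_Q(g_0,\dots,g_k)=\int_{Q^{k+1}}c\;d\mu_Q(g_0)\cdots d\mu_Q(g_k),
\]
and define $\varphi_Q\colon G^k\to\R$ from $\varphi$ in the same way. We have $\delta\varphi_Q=c_Q$ and $\|c_Q\|_\infty\le\|c\|_\infty$. Also $g\cdot\varphi_Q=\varphi_{gQ}$ and $g\cdot c_Q=c_{gQ}$. Since $c$ is alternating, $c_Q(g_0,\dots,g_k)=0$ whenever two of the measures $\mu_Q(g_i)$ coincide. We deduce three facts.
\begin{enumerate}
\item[(a)] On a given tuple, at most $2(k+1)$ of the $c_Q$ are non-zero. Indeed, let $P_i=g_iQ_0$. If $c_Q(g_0,\dots,g_k)\ne0$, then $Q$ is either one of the $P_i$ or active in the sense of Lemma~\ref{lem:count}.
\item[(b)] On a given tuple, only finitely many of the $\varphi_Q$ are non-zero. Indeed, such a $Q$ is either one of the $P_i$ or satisfies $d_Q(P_i,P_j)>4\theta$ for some $i,j$, and (P2) applies.
\item[(c)] On $H^{k+1}$ we have $c_{Q_0}=p^*c$, and $c_Q=0$ for $Q\ne Q_0$. Indeed, for $h\in H$ the measure $\mu_{Q_0}(h)$ is the Dirac mass at $p(h)$, while for $Q\ne Q_0$ the measure $\mu_Q(h)$ does not depend on $h$.
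\end{enumerate}

Let $b$ be a bounded cocycle representing $\beta$. Using coset representatives, choose a map $\tau\colon G\to H$ that is the identity on $H$ and satisfies $\tau(hg)=h\tau(g)$ for $h\in H$. The function
\[
b_{Q_0}(g_0,\dots,g_l)=b(\tau(g_0),\dots,\tau(g_l))
\]
on $G^{l+1}$ is bounded and $H$-invariant, extends $b$, and satisfies $\delta b_{Q_0}=0$. So $b_{gQ_0}=g\cdot b_{Q_0}$ is well defined. Set
\[
f=\sum_{Q\in\cP}c_Q\cup b_Q,\qquad\psi=\sum_{Q\in\cP}\varphi_Q\cup b_Q.
\]
By (a) and (b), both sums are finite on each tuple. Both are $G$-invariant, and $\delta\psi=f$. By (a) we have $\|f\|_\infty\le2(k+1)\|c\|_\infty\|b\|_\infty$, so $f$ defines a class $\omega\in\EH^{k+l}_b(G)$. By (c), the restriction of $f$ to $H$ is $p^*c\cup b$.
\end{proof}

\section{Projection systems from subsurfaces}\label{sec:projections}

In this section we show that every nondisplaceable piece gives rise to a projection system as in Proposition~\ref{prop:extension}. The spaces are orbits of free groups in curve graphs. A similar construction with axes of pseudo-Anosov elements is used in \cite{BBFscl}.

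\subsection{A free subgroup with separated orbits}

Let $\cC(Y)$ be the curve graph of a piece $Y$. It is hyperbolic \cite{MM1}, and the action of $\Mod(Y)$ is non-elementary and acylindrical \cite{bowditch}. In particular, for each $r$ and any two sufficiently distant vertices, only finitely many elements move both vertices by at most $r$. We write $N_r$ for closed $r$-neighbourhoods. Recall that $A\le M$ is \emph{malnormal} if $A\cap gAg^{-1}=\{1\}$ for all $g\in M\setminus A$.

\begin{lemma}\label{lem:free}
Let $Y$ be a piece and $o$ a vertex of $\cC(Y)$. There is a free subgroup $A\le\PMod(Y)$ of rank two that is malnormal in $\Mod(Y)$, and whose orbit map $a\mapsto ao$ is a quasi-isometric embedding.
\end{lemma}

\begin{proof}
A finite normal subgroup of $\Mod(Y)$ is centralised by a power of each Dehn twist, and so fixes every curve. The interior of $Y$ is punctured and has complexity at least $3$, so $\Mod(Y)$ acts faithfully on curves \cite[Section~3.4]{FM}. Thus $\Mod(Y)$ has no non-trivial finite normal subgroup.

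An acylindrically hyperbolic group with this property contains a hyperbolically embedded free subgroup $E$ of rank two \cite[Theorem~6.14]{DGO}. For $g\notin E$ the group $E\cap gEg^{-1}$ is finite \cite[Proposition~4.33]{DGO}, so $E$ is malnormal. A hyperbolic, hyperbolically embedded subgroup of a finitely generated group is stable (\cite{sisto}; see also \cite{AMST}). Stable subgroups of $\Mod(Y)$ are convex cocompact \cite[Theorem~1.1]{DT}, which is equivalent to their orbit maps to $\cC(Y)$ being quasi-isometric embeddings \cite{KL}.

Finally, every non-cyclic subgroup of a torsion-free hyperbolic group contains a free subgroup of rank two that is malnormal and quasiconvex in the whole group \cite[Theorem~C]{kapovich}. Apply this to $E\cap\PMod(Y)\le E$ to obtain $A$. Both required properties pass from $E$ to $A$.
\end{proof}

\begin{lemma}\label{lem:separated}
Let $A$ be as in Lemma~\ref{lem:free}. For each $r$ there is $D\ge0$ such that, for all $g\in\Mod(Y)\setminus A$,
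\[
\diam\bigl(N_r(Ao)\cap N_r(gAo)\bigr)\le D.
\]
\end{lemma}

\begin{proof}
Let $x,y$ lie in the intersection. Choose a geodesic $a_0,\dots,a_N$ in the Cayley tree of $A$ with $d(a_0o,x)\le r$ and $d(a_No,y)\le r$. It suffices to bound $N$ independently of $g,x,y$. By the Morse lemma there are a constant $r'$, independent of $g,x,y$, and elements $b_i\in A$ with $d(a_io,gb_io)\le r'$.

The elements $u_i=a_i^{-1}gb_i$ are pairwise distinct. Indeed, $u_i=u_j$ gives $a_ja_i^{-1}=gb_jb_i^{-1}g^{-1}$, and then $a_i=a_j$ by malnormality.

By acylindricity, there is $\ell$ such that for each $s\in A$ of word length $\ell$, only finitely many elements of $\Mod(Y)$ move both $o$ and $so$ by at most $2r'$. For $i\le N-\ell$, put $s=a_i^{-1}a_{i+\ell}$ and $t=b_i^{-1}b_{i+\ell}$. Then $u=u_i$ satisfies
\begin{equation}\label{eq:close}
d(o,uo)\le r',\qquad d(so,uto)\le r'.
\end{equation}
Since $s$ has length $\ell$ and $d(o,to)\le d(o,so)+2r'$, the pair $(s,t)$ ranges over a fixed finite set. For a given pair, \eqref{eq:close} has finitely many solutions: if $u$ and $u'$ are solutions, then $u'u^{-1}$ moves both $o$ and $so$ by at most $2r'$. So $u_0,\dots,u_{N-\ell}$ are distinct elements of a finite set that does not depend on $g,x,y$. This bounds $N$.
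\end{proof}

\subsection{The projection axioms}

Let $G\le MCG(S)$ and let $Y$ be a $G$-nondisplaceable piece. Two distinct isotopy classes $Z,Z'\in G\cdot Y$ are not disjoint. They are not nested either, as they have the same complexity. So $\partial Z'$ has a non-empty subsurface projection $\rho_Z(Z')\subset\cC(Z)$ in the sense of Masur and Minsky \cite{MM2}.

\begin{theorem}[{\cite[Lemmas~5.2 and~5.3]{BBF}, \cite[Proposition~2.8]{HQR}}]\label{thm:subsurface}
The graphs $\cC(Z)$ for $Z\in G\cdot Y$, with the projections $\rho_Z(Z')$, form a projection system for $G$.
\end{theorem}

Here (P1) is Behrstock's inequality \cite{behrstock}. The statement in \cite{HQR} is for $G=MCG(S)$, but nondisplaceability enters its proof only to ensure that the translates under consideration pairwise overlap.

\begin{proposition}\label{prop:piece}
Let $G\le MCG(S)$, let $Y$ be a $G$-nondisplaceable piece, and let $A$ be as in Lemma~\ref{lem:free}. Put $H=G\cap p_Y^{-1}(A)$. For all $\alpha\in\HH^k_b(A)$ with $k\ge2$ and all $\beta\in\HH^l_b(H)$ with $l\ge0$, the class $p_Y^*\alpha\cup\beta$ is the restriction to $H$ of a class in $\EH^{k+l}_b(G)$.
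\end{proposition}

\begin{proof}
Let $Q_0=Ao$, with the metric induced from $\cC(Y)$. The orbit map is proper and $A$ is torsion-free. So $Q_0$ is identified with $A$, carrying a left-invariant metric with finite balls.

Let $\cP$ be the $G$-orbit of the pair $(Y,Q_0)$. We regard an element of $\cP$ as a set $Q$ of vertices of $\cC(Z_Q)$, and call $Z_Q\in G\cdot Y$ its \emph{support}. As $Q_0$ is unbounded, Lemma~\ref{lem:separated} shows that its stabiliser is $H$. By Proposition~\ref{prop:extension}, it remains to make $\cP$ into a projection system.

\medskip\noindent\emph{Spaces with a common support.}
For a vertex $x$ of $\cC(Z_Q)$, let $\nu_Q(x)$ be the set of points of $Q$ nearest to $x$. For a set of vertices $X$, let $\nu_Q(X)=\bigcup_{x\in X}\nu_Q(x)$. The sets $Q$ are uniformly quasiconvex in uniformly hyperbolic graphs, so there is $r>0$ with the following two standard properties.
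\begin{itemize}
\item Geodesics with endpoints in $Q$ lie in $N_r(Q)$.
\item If $x'\in\nu_Q(x)$, $y'\in\nu_Q(y)$ and $d(x',y')>r$, then every geodesic from $x$ to $y$ has a subpath in $N_r(Q)$ whose end vertices are within $r$ of $x'$ and $y'$ respectively.
\end{itemize}
In particular $\diam\nu_Q(X)\le\diam X+2r$. Take $D$ from Lemma~\ref{lem:separated} for this $r$, and put $B=D+2r$. Then $N_r(P)\cap N_r(Q)$ has diameter at most $D$ whenever $P\ne Q$ have the same support. We claim the following, for $Z\in G\cdot Y$ and vertices $x,y$ of $\cC(Z)$.
\begin{enumerate}
\item[(i)] If $P\ne Q$ have support $Z$, then $\diam\nu_Q(P)\le B$.
\item[(ii)] If $P\ne Q$ have support $Z$, then $\nu_Q(x)\cup\nu_Q(P)$ or $\nu_P(x)\cup\nu_P(Q)$ has diameter at most $B+5r$.
\item[(iii)] Only finitely many $Q$ with support $Z$ satisfy $\diam(\nu_Q(x)\cup\nu_Q(y))>B$.
\end{enumerate}

If (i) failed, a geodesic between two points of $P$ would have a subpath of length greater than $D$ in $N_r(P)\cap N_r(Q)$, which is impossible.

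For (ii), choose $w\in\nu_P(x)$, $x'\in\nu_Q(x)$ and $w'\in\nu_Q(w)$. If $d(x',w')\le r$, then the first set has diameter at most $2r+r+B$. Otherwise a geodesic from $x$ to $w$ has a vertex $z$ within $r$ of $Q$. Since $w\in\nu_P(z)$, the point $w$ is within $3r$ of $\nu_P(Q)$. So the second set has diameter at most $2r+3r+B$.

For (iii), fix a geodesic from $x$ to $y$. For each such $Q$, it has a subpath of length greater than $D$ in $N_r(Q)$. No subpath can serve two different $Q$, and there are finitely many subpaths.

\medskip\noindent\emph{The projections.}
For $P\in\cP$ and $Z\in G\cdot Y$, let $\sigma_Z(P)=P$ if $Z=Z_P$, and $\sigma_Z(P)=\rho_Z(Z_P)$ otherwise. For $P\ne Q$ define
\[
\pi_Q(P)=\nu_Q(\sigma_{Z_Q}(P)).
\]
This is $G$-equivariant. Let $M$ be the constant of the system in Theorem~\ref{thm:subsurface}. By (i) and axiom (P0) for $\rho$, we have
\[
\diam\pi_Q(P)\le\theta_0:=\max\{B,M+2r\}.
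\]
Put $\theta=2\theta_0+B+5r$. Then (P0) holds.

For (P1), let $P,Q,R$ be distinct. Suppose first that $Z_P=Z_Q=Z$, and apply (ii) to some $x\in\sigma_Z(R)$. Since $\nu_Q(x)\subset\pi_Q(R)$ and $\nu_P(x)\subset\pi_P(R)$, one of $d_Q(P,R)$ and $d_P(Q,R)$ is at most $\theta_0+B+5r$. If $Z_P\ne Z_Q=Z_R$, then $\pi_P(Q)=\pi_P(R)$, and so $d_P(Q,R)\le\theta_0$. The case $Z_Q\ne Z_P=Z_R$ is symmetric. If the three supports are distinct, then axiom (P1) for $\rho$ bounds one of the two quantities by $M+2r$.

For (P2), fix $P$ and $R$. By axiom (P2) for $\rho$, the set $\sigma_Z(P)\cup\sigma_Z(R)$ has diameter at most $M$ for all but finitely many $Z$. In that case $d_Q(P,R)\le M+2r$ for all $Q$ with support $Z$. For each of the remaining $Z$, apply (iii) to some $x\in\sigma_Z(P)$ and $y\in\sigma_Z(R)$. It shows that $d_Q(P,R)\le2\theta_0+B$ for all but finitely many $Q$ with support $Z$.
\end{proof}

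\section{Bounded classes on $bV$ and on big mapping class groups}\label{sec:proofs}

We first apply Proposition~\ref{prop:piece} repeatedly along a chain, and then deduce the results of the introduction.

\subsection{From chains to bounded classes}

\begin{theorem}\label{thm:chain}
Let $\iota\colon\Gamma\to MCG(S)$ be a homomorphism, and suppose that $S$ contains a $\Gamma$-chain of length $m$. Then $\dim\rEH^n_b(\Gamma)\ge2^{\aleph_0}$ for all $2\le n\le2m+1$.
\end{theorem}

\begin{proof}
Let $Y_1,\dots,Y_m$ be the chain. After shortening it, we may assume that $n=k+2(m-1)$ with $k\in\{2,3\}$. Write $p_i=p_{Y_i}$, and choose $A_i\le\PMod(Y_i)$ as in Lemma~\ref{lem:free}. Define
\[
G_0=\iota(\Gamma),\qquad G_i=G_{i-1}\cap p_i^{-1}(A_i)\quad(1\le i\le m).
\]
The piece $Y_i$ is $G_{i-1}$-nondisplaceable for every $i$. For $i=1$ this is (C1). For $i\ge2$ it follows from (C2) and Lemma~\ref{lem:adjacent}, because $A_{i-1}\le\PMod(Y_{i-1})$.

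Let $\alpha_1\in\HH^k_b(A_1)$ be arbitrary, and for $i\ge2$ let $\alpha_i\in\HH^2_b(A_i)$ be the class from Lemma~\ref{lem:slant}. Start with $\omega_m=1\in\HH^0_b(G_m)$. For $i=m,\dots,1$ in turn, Proposition~\ref{prop:piece} gives a class $\omega_{i-1}\in\EH^\bullet_b(G_{i-1})$ with $\omega_{i-1}|_{G_i}=p_i^*\alpha_i\cup\omega_i$. We end with $\omega_0\in\EH^n_b(G_0)$ such that
\begin{equation}\label{eq:product}
\omega_0|_{G_m}=p_1^*\alpha_1\cup\dots\cup p_m^*\alpha_m.
\end{equation}

Since $A_i$ is free, (C3) provides a homomorphism $s_i\colon A_i\to\Lambda_i$ with $p_i\circ\iota\circ s_i=\mathrm{id}$. The $\Lambda_i$ commute, so the $s_i$ combine to a homomorphism
\[
s\colon A_1\times\dots\times A_m\to\Gamma.
\]
A mapping class supported on $Y_i$ preserves every $Y_j$, and lies in the kernel of $p_j$ for $j\ne i$. Hence $\iota\circ s$ takes values in $G_m$, and $p_i\circ\iota\circ s$ is the projection to $A_i$. By \eqref{eq:product}, the class $\iota^*\omega_0\in\EH^n_b(\Gamma)$ satisfies
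\[
s^*\iota^*\omega_0=\alpha_1\times\alpha_2\times\dots\times\alpha_m.
\]

Compose $s^*$ with the $m-1$ maps from Lemma~\ref{lem:slant} that remove the factors $A_m,\dots,A_2$. The result is a linear map $\EH^n_b(\Gamma)\to\HH^k_b(A_1)$ that is bounded for the seminorms, does not depend on $\alpha_1$, and sends $\iota^*\omega_0$ to $\alpha_1$. As $\alpha_1$ was arbitrary, it induces a surjection $\rEH^n_b(\Gamma)\to\rH^k_b(A_1)$. Theorem~\ref{thm:free} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Lemma~\ref{lem:chain_bV} and Theorem~\ref{thm:chain} give
\[
2^{\aleph_0}\le\dim\rEH^n_b(\Gamma)\le\dim\HH^n_b(\Gamma)
\]
for all $n\ge2$. Since $\Gamma$ is countable, it has only $2^{\aleph_0}$ cochains in each degree, so equality holds throughout.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Combine Lemma~\ref{lem:chain_big} with Theorem~\ref{thm:chain}.
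\end{proof}

\subsection{Further mapping class groups}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
All the groups in question contain every Dehn twist. For $\mathcal{B}_g$ this is because it is an extension of $V$ by $MCG_c(\Sigma_g\setminus K)$ \cite{AF}. We found a nondisplaceable piece of $\R^2\setminus K$ in the proof of Lemma~\ref{lem:chain_bV}. In $\Sigma_g\setminus K$ with $g\ge1$, a connected compact subsurface of genus $g$ is nondisplaceable, since two disjoint copies would require genus $2g$. So Theorem~\ref{thm:main2} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
For the Loch Ness monster, $MCG_c(S)$ is the stable mapping class group, which is boundedly acyclic \cite{CFFLM}. For any other $S$ it suffices, by Theorem~\ref{thm:main2}, to find an $MCG_c(S)$-nondisplaceable piece. If $S$ has a puncture, take a piece containing a neighbourhood of it. Otherwise $S$ has at least two ends, and we take a compact piece $Y$ that separates two of them.

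Suppose that this $Y$ is displaceable. As $Y$ is compact, there is then a compactly supported homeomorphism $g$ with $gY\cap Y=\emptyset$. The connected set $gY$ lies in one component of $S\setminus Y$. So it misses some component $U$ that is a neighbourhood of an end. The set $U\cup Y$ is connected and misses $gY$, and $g$ fixes every end, so $U\cup Y\subset gU$. It follows that the pieces $g^jY\subset g^{j+1}U\setminus g^jU$, for $j\ge0$, are pairwise disjoint. But they all lie in a compact subsurface containing $Y$ and the support of $g$, and the Euler characteristic of that subsurface bounds the number of disjoint pieces in it. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Both groups are countable, so by Theorem~\ref{thm:chain} it suffices to find chains of length $m=\lfloor n/2\rfloor$.

In $\Sigma_g$, let $Y_1$ have genus $\lfloor g/2\rfloor+1$ and one boundary curve. It is nondisplaceable, since it carries more than half of the genus. Its complement has genus at least $n\ge2m$. So we can attach successively $m-1$ pieces of genus two with two boundary curves each, leaving a remainder of positive genus.

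The group $B_g$ acts on the plane with $g\ge4m+2$ punctures, fixing the end $\infty$. Choose $m$ nested curves with four punctures outside the outermost one and four between any two consecutive ones. At least two punctures lie inside the innermost curve. Let $Y_1$ be the outer region, which is nondisplaceable because it is a neighbourhood of $\infty$, and let $Y_2,\dots,Y_m$ be the successive punctured annuli. For (C3), let $\Lambda_i\le B_g$ be generated by the Dehn twists about curves in $Y_i$.
\end{proof}

\end{document}
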